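\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\T}{\mathrm T}
\newcommand{\rH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ub}{\bar u}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

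\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Integral period relations for abelian base change and arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The base change of an elliptic newform $f$ to a totally real field $F$ of degree $d$ has $2^d$ cohomological periods, one for each choice of signs at the infinite places. Tilouine and Urban conjectured that each of them is, up to a $p$-adic unit, the corresponding monomial in the two Manin periods of $f$. We prove this for abelian fields of any degree and for all $2^d$ signs, at ordinary primes satisfying large image, minimality and local conditions. As a corollary, we obtain the optimal $p$-integrality of the central values of $f$ twisted by the Artin representations induced from characters of $F$.
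\end{abstract}

\maketitle

\section{Introduction}

The $d$-th tensor power of the motive of an elliptic newform $f$ is expected to occur in the middle cohomology of the Hilbert modular variety of any totally real field $F$ of degree $d$, as the part cut out by the base change $f_F$. The periods of $f_F$ should therefore be monomials in those of $f$. No algebraic correspondence is known to induce this identification in general, so the periods have to be compared through special values of $L$-functions. Up to algebraic numbers, relations of this kind go back to Shimura and Yoshida \cite{Yo95}; see \cite{GM} for a recent treatment. A relation up to a $p$-adic unit requires $L$-values of known valuation. The usual source of such values over $F$ is the non-vanishing modulo $p$ of anticyclotomic twists. But these twists only involve the product of two periods of opposite signs, and give no information on the individual factors. The aim of this paper is to determine the individual factors.

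\medskip
We first fix some notations. Let $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq 2$, and let $p\geq 5$ be a prime with $p>k+1$ and $p\nmid N$. We identify $\C$ with $\overline\Q_p$ and denote by $v$ the resulting valuation on $\C$, with $v(p)=1$. We write $A\sim B$ if $v(A)=v(B)$. The letter $\cO$ stands for the valuation ring of a sufficiently large finite extension of $\Q_p$, and $\varpi$ for a uniformizer. Let $\rho_f$ be the $p$-adic Galois representation of $f$ and $\overline\rho_f$ its reduction.

Let $D$ be the discriminant of $F$ and $I_F$ its set of real places. For each $\epsilon\in\{\pm\}^{I_F}$, comparing the differential form of $f_F$ with the integral cohomology gives a period $\Omega^\epsilon_{f_F}$ (see Section \ref{defper}). For $F=\Q$ these are the Manin periods $\Omega_f^\pm$. Let $d^\pm$ be the number of components of $\epsilon$ equal to $\pm$. Tilouine and Urban made the following conjecture \cite[Section 4.1]{TU}.

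\begin{conj}\label{conj}
If $f_F$ is not Eisenstein modulo $\varpi$ and $p\nmid 6ND\cdot\#(\cO_F/N\cO_F)^\times$, then
$$\Omega^\epsilon_{f_F}\sim(\Omega_f^+)^{d^+}(\Omega_f^-)^{d^-}\qquad\text{for all }\epsilon\in\{\pm\}^{I_F}.$$
\end{conj}

Under some hypotheses on $\overline\rho_f$, their main theorem is the case where $F$ is quadratic and $\epsilon=(+,-)$ or $(-,+)$. They extend it to the signs with $d^+=d^-$ when $F$ is Galois of $2$-power degree. Since then, Lv and Xie \cite{LX} have compared Hida's canonical periods, which correspond to the products $\Omega^\epsilon\Omega^{-\epsilon}$, in a quadratic extension of totally real fields at ordinary primes. Ricoul \cite{Ri} has obtained one divisibility for the quadratic base change of $\mathrm{GL}_3$. None of these works treats a field of odd degree $d>1$, or a sign with $d^+\neq d^-$.

\medskip
We shall work under the following hypotheses.
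\begin{itemize}
\item[(Ord)] $a_p$ is a $p$-adic unit, and the group of $(k-1)$-th powers in $\F_p^\times$ has more than $5$ elements. If $k=2$, then $a_p^{2m}\not\equiv1\pmod\varpi$, where $m$ is the residue degree of $p$ in $F$.
\item[(Im)] In a suitable basis of a stable lattice, the image of $\rho_f$ contains $\SL_2(\Z_p)$.
\item[(Min)] Some prime $q_0$ divides $N$ exactly once, and $\overline\rho_f$ is ramified at every such prime. If $q^2\mid N$, the image under $\rho_f$ of the inertia group at $q$ is finite of order prime to $p$, and no prime of $F$ above $q$ has norm $\equiv-1\pmod p$.
\end{itemize}

\begin{thm}\label{main}
Let $F$ be a real abelian field with $(D,Np)=1$. Assume {\rm(Ord)}, {\rm(Im)} and {\rm(Min)}. Then for every $\epsilon\in\{\pm\}^{I_F}$,
$$\Omega^\epsilon_{f_F}\sim(\Omega_f^+)^{d^+}(\Omega_f^-)^{d^-}.$$
\end{thm}

There is no condition relating $p$ to $d$. In particular $p$ may divide $d$ or the class number of $F$. For example, the theorem applies to the newform of weight $2$ and level $11$, to $p=7$, and to every real abelian field unramified at $7$ and $11$ in which the residue degree of $7$ is prime to $3$.

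The following consequence makes no reference to Hilbert modular varieties.

\begin{cor}\label{artin}
Keep the hypotheses of Theorem \ref{main} and fix $\epsilon$. Let $\psi$ run over the finite order Hecke characters of $F$ of sign $\epsilon$ and of conductor prime to $Np$. Then the numbers
$$\frac{L(f\otimes\Ind_F^\Q\psi,k/2)}{(2\pi)^{dk/2}(\Omega_f^+)^{d^+}(\Omega_f^-)^{d^-}}$$
belong to $\overline\Z_p$, and the infimum of their valuations is $0$.
\end{cor}

\begin{rem}
We do not prove Conjecture \ref{conj} in full. Our method does not reach non-abelian fields, and for $d\geq3$ it needs $p$ to be ordinary. For $d=2$, all four signs can be treated without ordinarity (Remark \ref{quad}).
\end{rem}

Let us describe the proof. For the two constant signs, one divisibility comes from a non-vanishing theorem modulo $p$ for twists of $2$-power conductor. The other comes from comparing the theorems of Kato \cite{Ka04} and Wan \cite{Wan15} on the main conjecture. This reverses a base change argument of \cite{Wan15}, in which a period relation is a hypothesis; related arguments appear in \cite{BCS} and \cite{LX}.

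The main difficulty lies in the non-constant signs, because the corresponding $L$-values do not factor into Dirichlet twists of $f$. Following the idea of Shimura and Yoshida, we relate different signs by means of cycles on a quaternionic Shimura variety. This gives a lower bound for the valuation of a product of four central values of quadratic twists. The bound would give a relation between periods if the four values, divided by their periods, were units. We do not construct such twists. Instead, we pass to a cyclic extension $E/F$ of degree $p^n$, chosen by the method of Mazur and Rubin \cite{MR18} so that the relevant Selmer groups have length $O(n)$. Over $E$, Wan's theorem determines the valuations of the four values up to $O(n)$, whereas any defect in the period relation over $F$ is multiplied by $p^n$. The defect must therefore vanish. Tamely ramified characters of large $p$-power order are also used for non-vanishing questions by Kriz and Nordentoft \cite{KN}.

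\medskip
Section 2 contains the definitions of the periods and the divisibilities that come from integral cohomology. In Section 3 we prove the non-vanishing theorem. Section 4 recalls the results on Selmer groups that we use and settles the constant signs. The remaining signs are treated in Section 5.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Periods and congruence ideals of Hilbert modular forms}

In this section $E$ is a totally real field in which $p$ is unramified. We let $g$ be a normalized Hilbert newform over $E$ of parallel weight $k$, trivial central character and level $\n$ prime to $p$, whose residual Galois representation is absolutely irreducible. For a primitive finite order Hecke character $\psi$ of $E$, we put
$$\Lambda(g\otimes\psi,s)=\big((2\pi)^{-s}\Gamma(s)\big)^{[E:\Q]}\sum_{\mathfrak a}a(\mathfrak a,g)\psi(\mathfrak a)N(\mathfrak a)^{-s},\qquad \Lambda(g\otimes\psi)=\Lambda(g\otimes\psi,k/2).$$
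A character of a subfield of $E$ is viewed as a character of $E$ through the norm. We also put
$$\Lambda(\Ad g)=\pi^{-(k+1)[E:\Q]}L(\Ad g,1),$$
where the Euler factors at the primes $\q$ with $\q^2\mid\n$ are omitted.

\subsection{Definition of the periods}\label{defper}
Consider the orbifold
$$X=\PGL_2(E)\backslash(\C-\R)^{I_E}\times\PGL_2(\bA_{E,f})/U_0(\n).$$
Its stabilizers have order prime to $p$, since $p\geq5$ is unramified in $E$. Let $\cV$ be the local system attached to $\bigotimes_{\tau\in I_E}(\cO[X_\tau,Y_\tau]_{k-2}\otimes\det^{1-k/2})$. As $p>k$, it carries a perfect invariant pairing $\langle\ ,\ \rangle$.

Let $\rH$ be the torsion-free quotient of $\rH^{[E:\Q]}(X,\cV)$, localized at the maximal ideal of the Hecke algebra attached to $g$. The boundary cohomology is Eisenstein, so cohomology with compact support gives the same module. Hence Poincar\'e duality gives a perfect pairing $[\ ,\ ]$ on $\rH$. For $\tau\in I_E$, right translation by $\diag(-1,1)$ at $\tau$ is an involution $w_\tau$ of $X$ which reverses the orientation. We get a decomposition $\rH=\bigoplus_\epsilon\rH^\epsilon$ in which $\rH^\epsilon$ is dual to $\rH^{-\epsilon}$.

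The $g$-eigenspace of $\rH^\epsilon$ has rank one; let $\delta^\epsilon_g$ be a basis. Let $\omega^\epsilon(g)$ be the $\epsilon$-component of the class of $g(z)\prod_\tau(X_\tau-z_\tau Y_\tau)^{k-2}dz_\tau$. The period $\Omega_g^\epsilon$ is defined by
$$\omega^\epsilon(g)=\Omega_g^\epsilon\cdot\delta_g^\epsilon .$$
We write $\Omega_g^\pm$ when $\epsilon$ is constant, and we use the same conventions for $E=\Q$.\footnote{In \cite{TU} the variety is not divided by the centre. This does not change the periods, because the $p$-part of the class group permutes the connected components freely.}

Integrating $\delta_g^\epsilon$ over modular symbols (see \cite[Section 8]{H94} or \cite{Dim13}) gives, for $\psi$ of conductor prime to $p$ and $1\leq j\leq k-1$,
\begin{equation}\label{ms}
v(\Lambda(g\otimes\psi,j))\geq v(\Omega_g^\epsilon),\qquad\text{where }\epsilon_\tau=(-1)^{j-k/2}\psi_\tau(-1).
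\end{equation}
The Gauss sum of $\psi$ and the discriminant of $E$ are units and have been omitted.

\subsection{The canonical period}
Let $\T(\n)$ be the $\cO$-algebra generated by all the Hecke operators on the cusp forms of weight $k$, level $\n$ and trivial central character. Let $e_g\in\T(\n)[1/p]$ be the idempotent of $g$. The congruence ideal of $g$ is $\{x\in\cO:xe_g\in\T(\n)\}$; let $\eta_g$ be a generator. Hida's canonical period is
$$\Omega_g^\can=\Lambda(\Ad g)/\eta_g .$$
The numerator is the Petersson norm of $g$ up to a unit, and
\begin{equation}\label{pet}
[\omega^\epsilon(g),\omega^{-\epsilon}(g)]\sim\Lambda(\Ad g)
\end{equation}
(see \cite[Section 4]{Dim05} and \cite[Section 4.4]{TU}).

\begin{lem}\label{can}
For every $\epsilon$, the element $[\delta_g^\epsilon,\delta_g^{-\epsilon}]$ divides $\eta_g$. Hence $v(\Omega_g^\can)\leq v(\Omega_g^\epsilon\Omega_g^{-\epsilon})$.
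\end{lem}
\begin{proof}
Choose $x\in\rH^{-\epsilon}$ with $[\delta_g^\epsilon,x]=1$. Then $\eta_ge_gx=c\,\delta_g^{-\epsilon}$ for some $c\in\cO$. As $e_g$ is self-adjoint, $\eta_g=c\,[\delta_g^\epsilon,\delta_g^{-\epsilon}]$. The second assertion follows from \eqref{pet}.
\end{proof}

\begin{lem}\label{twist}
Let $\chi$ be a quadratic character of conductor $\fd$ prime to $\n p$. Then
$$v(\Omega^\can_{g\otimes\chi})\leq v(\Omega_g^\can)+\sum_{\fr\mid\fd}v\big(L_\fr(\Ad g,1)^{-1}\big).$$
\end{lem}
\begin{proof}
Twisting by $\chi$ embeds the forms of level $\n$ into those of level $\n\fd^2$. This gives a homomorphism $\T(\n\fd^2)\to\T(\n)$ sending $T_{\mathfrak a}$ to $\chi(\mathfrak a)T_{\mathfrak a}$ and $e_{g\otimes\chi}$ to $e_g$. So $\eta_g$ divides $\eta_{g\otimes\chi}$. The two adjoint $L$-values differ by the Euler factors at $\fd$.
\end{proof}

\subsection{A divisibility for products of four central values}
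Let $\Sigma\subsetneq I_E$ be a subset of odd cardinality $s$, and let $\n^-$ be a product of distinct primes dividing $\n$ exactly once. We suppose that there is a quaternion algebra $B$ over $E$ ramified exactly at $I_E-\Sigma$ and at $\n^-$.

\begin{pro}\label{four}
Let $\chi_1,\dots,\chi_4$ be quadratic characters of $E$ whose conductors are pairwise coprime and prime to $\n p$. Assume that
\begin{itemize}
\item[(i)] at each place of $\Sigma$, the characters $\chi_1,\chi_2$ are even and $\chi_3,\chi_4$ are odd;
\item[(ii)] among the places dividing $\n\infty$, each of $\chi_1\chi_2$ and $\chi_3\chi_4$ is non-trivial exactly where $B$ ramifies.
\end{itemize}
Then $\sum_{i=1}^4v(\Lambda(g\otimes\chi_i))\geq2v(\Omega_g^\can)$.
\end{pro}
\begin{proof}
Let $R\subset B$ be an Eichler order of level $\n/\n^-$, and let
$$X_B=B^\times\backslash(\C-\R)^\Sigma\times\widehat B^\times/\widehat E^\times\widehat R^\times .$$
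This is a compact orbifold of complex dimension $s$, on which $\cV$ is defined as before. Since $s$ is odd, the one-dimensional automorphic representations do not contribute to $\rH^s(X_B,\cV)$. By the Jacquet--Langlands correspondence, the torsion-free quotient of this group is a $\T(\n)$-module. The part of its $g$-eigenspace on which every $w_\tau$, $\tau\in\Sigma$, acts by $\pm1$ has rank one; let $\delta_B^\pm$ be a basis. The proof of Lemma \ref{can} shows that
\begin{equation}\label{etaB}
v([\delta_B^+,\delta_B^-])\leq v(\eta_g).
\end{equation}
Let $\omega_B^\pm\in\C\delta_B^\pm$ be the components of the class of a non-zero holomorphic form attached to $g$.

Let $K/E$ be the quadratic extension defined by $\chi_1\chi_2$, and put $\xi=\chi_1\circ N_{K/E}=\chi_2\circ N_{K/E}$. The character $\xi$ is trivial on $\bA_E^\times$. It is unramified at every finite place, because at such a place one of $\chi_1,\chi_2$ is unramified. By (ii), $K$ embeds into $B$, and $\widehat\cO_K$ is contained in a conjugate of $\widehat R$. The places of $\Sigma$ split in $K$ and the other real places do not. We obtain a map to $X_B$ from the compact oriented $s$-dimensional manifold
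$$Z=K^\times\backslash\bA_K^\times/\bA_E^\times\,\widehat\cO_K^\times\prod_{\tau\notin\Sigma}K_\tau^\times .$$
Since $p$ is unramified in $K$, the torus $K^\times$ fixes an integral vector $\mathbf v$ of the coefficient module with $\langle\mathbf v,\mathbf v\rangle\in\cO^\times$. So the linear form $P_{12}(\omega)=\int_Z\xi\cdot\langle\omega,\mathbf v\rangle$ takes integral values on integral classes. We claim that
\begin{equation}\label{wald}
\frac{P_{12}(\omega_B^+)^2}{[\omega_B^+,\omega_B^-]}\sim\frac{\Lambda(g\otimes\chi_1)\Lambda(g\otimes\chi_2)}{\Lambda(\Ad g)}.
\end{equation}

Indeed, at $\tau\in\Sigma$ choose coordinates in which $K_\tau^\times$ is diagonal. Then $Z$ follows the imaginary axis, and $\mathbf v_\tau$ is a unit multiple of $(XY)^{k/2-1}$. On that axis $\langle(X-zY)^{k-2},\mathbf v_\tau\rangle dz$ is a unit multiple of $y^{k/2}dy/y$. Hence $P_{12}(\omega_B^+)\sim\int\varphi(t)\xi(t)dt$, where $\varphi$ is an automorphic form on $B^\times$ with the following local components: it is new at the finite places, it is $K_\tau^\times$-invariant at $\tau\notin\Sigma$, and at $\tau\in\Sigma$ it is the sum of the vector of weight $k$ and of its translate by $w_\tau$. By Schur orthogonality at the places $\tau\notin\Sigma$, we also have $[\omega_B^+,\omega_B^-]\sim\int\varphi^2$. Here the measures give volume $1$ to $\widehat\cO_K^\times$, to $\widehat R^\times$ and to the compact groups at infinity, and they are $dy/|y|$ and $dx\,dy/y^2$ at $\Sigma$.

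The form $\varphi$ is the test vector in the explicit version of Waldspurger's formula \cite{Wal85} due to Cai, Shu and Tian \cite[Theorem 1.8 and Proposition 2.1]{CST}. As $\xi$ is unramified and $\n$ is prime to the discriminant of $K/E$, that formula says that $(\int\varphi\xi)^2/\int\varphi^2$ is the right-hand side of \eqref{wald} times a constant. With our measures, the constant is a product of powers of $2$, of integers at most $k$, and of square roots of discriminants and of norms of primes dividing $\n$. It is a unit, which proves \eqref{wald}.

The same construction for $\chi_3,\chi_4$ gives an integral linear form $P_{34}$ on the same cohomology group. By (i), the analogue of \eqref{wald} involves $P_{34}(\omega_B^-)$. In the product of the two formulas, the left-hand side is unchanged if $\omega_B^+$ and $\omega_B^-$ are rescaled independently. Therefore
$$\frac{\prod_i\Lambda(g\otimes\chi_i)}{\Lambda(\Ad g)^2}\sim\left(\frac{P_{12}(\delta_B^+)P_{34}(\delta_B^-)}{[\delta_B^+,\delta_B^-]}\right)^2,$$
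and the proposition follows from \eqref{etaB}.
\end{proof}

\section{Non-vanishing modulo $p$ of twisted $L$-values}

In this section we do not assume (Ord), (Im) or (Min), but only that $\overline\rho_f$ is absolutely irreducible.

\subsection{Statement and first divisibility}

\begin{thm}\label{nonvan}
Let $\alpha$ be a Dirichlet character of conductor prime to $p$. For all but finitely many Dirichlet characters $\chi$ of $2$-power conductor,
$$\Lambda(f\otimes\alpha\chi,1)\sim\Omega_f^\pm,\qquad\text{where }\pm=(-1)^{k/2-1}\alpha\chi(-1).$$
\end{thm}

The existence of some twist with a unit $L$-value goes back to Ash and Stevens \cite{AS86}, and twists of prime power conductor are studied by Kim and Sun \cite{KS}. What matters for us is that the exceptional set is finite, so that one $\chi$ serves for several $\alpha$ at once.

\begin{cor}\label{upper}
If $E$ is a real abelian field of discriminant prime to $Np$ and $f_E$ is not Eisenstein, then $v(\Omega^\pm_{f_E})\leq[E:\Q]\,v(\Omega_f^\pm)$.
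\end{cor}
\begin{proof}
Take $\chi$ of large $2$-power conductor and of the appropriate parity. Then $\Lambda(f_E\otimes\chi,1)=\prod_\alpha\Lambda(f\otimes\alpha\chi,1)\sim(\Omega_f^\pm)^{[E:\Q]}$, where $\alpha$ runs over the characters of $\Gal(E/\Q)$. Now apply \eqref{ms}.
\end{proof}

\begin{rem}\label{quad}
Let $F$ be real quadratic with $(D,N)=1$. Assume the hypotheses of the Bloch--Kato theorem for real quadratic fields in \cite[Introduction]{TU}, except the condition called (CV) there. By \cite[Section 4.4]{TU}, the class of $\Omega^\epsilon_{f_F}\Omega^{-\epsilon}_{f_F}$ does not depend on $\epsilon$. Hida's linear form shows that $\Omega_f^+\Omega_f^-$ divides the two periods of non-constant sign \cite[Section 4.6]{TU}. Together with Corollary \ref{upper}, this proves Conjecture \ref{conj} for all four signs, whether or not $p$ is ordinary.
\end{rem}

\subsection{Modular symbols modulo $p$}
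Fix a sign $\pm$. For $x\in\mathbb P^1(\Q)$, let $\phi(x)\in\overline\F_p$ be the reduction of the coefficient of $X^{k-2}$ in $\int_\infty^x\delta_f^\pm$. The function $\phi$ takes its values in a finite field, is $\Z$-periodic, is even or odd, and vanishes at $\infty$. For every prime $q\neq p$,
\begin{equation}\label{hecke}
a_q\phi(x)=\sum_{j=0}^{q-1}\phi\Big(\frac{x+j}q\Big)+c_q\phi(qx),
\end{equation}
where $c_q=q^{k-2}$ if $q\nmid N$ and $c_q=0$ otherwise. If $\gamma\in\Gamma_0(Np)$ has lower right entry $e$, then $\phi(\gamma x)-e^{k-2}\phi(x)$ is constant. Finally $\phi\neq0$. Indeed, the values of the modular symbol $\delta_f^\pm$ modulo $\varpi$ span a non-zero $\Gamma_0(N)$-stable subspace of $\overline\F_p[X,Y]_{k-2}$, and this module is irreducible.

Consider the functions $\mathbb P^1(\Q)\to\overline\F_p$ modulo constants, with the right action $(\Psi|\gamma)(x)=\Psi(\gamma x)$ of $\SL_2(\Q)$. Let $\cS$ be the subspace of elements fixed by some congruence subgroup. By strong approximation, the action extends to a smooth action of $\SL_2(\bA_f)$ on $\cS$. Let $\cS_f$ be the span of the translates of $\phi$. We write
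$$u(x)=\mat1x01,\qquad\ub(x)=\mat10x1,\qquad h(a)=\mat a00{a^{-1}}.$$
Note that $\phi$ is an eigenvector for $h(\widehat\Z^\times)$. We call $\Psi\in\cS$ a \emph{boundary symbol} if it is invariant under a congruence subgroup as a function, and not merely modulo constants.

We shall use the following theorem of Vaserstein \cite{Va72}, \cite{Li81}.
\begin{itemize}
\item[(V)] For a prime $q$ and an integer $M\geq1$, the group generated by $u(M\Z[1/q])$ and $\ub(M\Z[1/q])$ contains all the elements of $\SL_2(\Z[1/q])$ congruent to $1$ modulo $M^2$.
\end{itemize}

\begin{lem}\label{ihara}
Let $\Psi\in\cS_f$. If $\Psi$ is a boundary symbol, or if $\Psi$ is fixed by $\SL_2(\Q_q)$ for some prime $q$, then $\Psi=0$.
\end{lem}
\begin{proof}
Let $M$ be a sufficiently divisible integer, and let $r\equiv1\pmod M$ be a prime. The Hecke operator $T_r$ of level $\Gamma(M)$ commutes with the finitely many translations needed to express $\Psi$ in terms of $\phi$, so it acts on $\Psi$ by $a_r$. On the boundary symbols of level $\Gamma(M)$ it acts by $1+r=2$. If $\Psi$ is a non-zero boundary symbol, the restriction of $\overline\rho_f$ to $\Q(\mu_M)$ is therefore unipotent. This contradicts absolute irreducibility.

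In the second case, $\Psi$ is fixed by a principal congruence subgroup of $\SL_2(\Z[1/q])$. On this group, the constant $\Psi(\gamma x)-\Psi(x)$ is a homomorphism in $\gamma$. It vanishes on the elementary matrices, since each of them fixes $0$ or $\infty$. By (V), $\Psi$ is a boundary symbol.
\end{proof}

For a primitive character $\alpha$ of odd conductor $C$ prime to $p$, put $\phi_\alpha=\sum_{c\bmod C}\overline\alpha(c)\,\phi|u(c/C)$. It is again $\Z$-periodic and an eigenvector for $h(\widehat\Z^\times)$.

\begin{lem}\label{deplete}
We have $\phi_\alpha|(1-u(1/2))\neq0$.
\end{lem}
\begin{proof}
Let $e_q=q^{-1}\sum_{j\bmod q}u(j/q)$, acting on $\Z$-periodic functions. Twisting by $\alpha$ and then by $\overline\alpha$ is the operator $\alpha(-1)C\prod_{q\mid C}(1-e_q)$. So it suffices to show that $\phi|\prod_{q\mid2C}(1-e_q)\neq0$. We apply the factors one at a time. The function $\Psi\neq0$ obtained before applying $1-e_q$ still satisfies \eqref{hecke} at $q$. Suppose that $\Psi|(1-e_q)=0$. Then $\Psi$ has period $1/q$, and \eqref{hecke} reads $q\Psi(x/q)=a_q\Psi(x)-c_q\Psi(qx)$. By induction, $\Psi$ has period $1/q^i$ for all $i$. So $\Psi$ is fixed by $u(\Q_q)$ and by an open subgroup of $\SL_2(\Q_q)$. These generate $\SL_2(\Q_q)$, which contradicts Lemma \ref{ihara}.
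\end{proof}

\subsection{Symbols vanishing at the dyadic cusps}
An index $2$ will denote the component at $2$ of an adelic object, and a prime its component away from $2$. For instance $\widehat\Z'=\prod_{q\neq2}\Z_q$. Put $J(\Psi)=\Psi(0)-\Psi(\infty)$ and
$$W=\{\Psi\in\cS:\ J(\Psi|u_2(x))=0\text{ for all }x\in\Q_2\}.$$
If $\Psi$ is fixed by $u'(M\widehat\Z')$ with $M$ odd, then $\Psi\in W$ if and only if $\Psi(x)=\Psi(\infty)$ for all $x\in M\Z[1/2]$. Since $J$ is invariant under $h(\Q^\times)$, the space $W$ is stable under $h(\Q^\times)$.

The next lemma is an elementary form of the reciprocity law for additive twists (compare \cite{No21}).

\begin{lem}\label{limit}
Let $\Psi\in\cS$ be fixed by $u'(M\widehat\Z')$, and let $b\in\Q^\times$. Let $\mathcal N$ be an infinite set of positive integers along which $2^n$ tends to $\lambda$ in $\widehat\Z'$. Assume that for each $x\in M\Z[1/2]$ we have $\Psi(x+b/2^n)=\Psi(\infty)$ for all large $n\in\mathcal N$. Then $\Psi|(1-\ub'(\lambda/b))\in W$.
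\end{lem}
\begin{proof}
The matrix $u(x)\ub(2^n/b)$ sends $0$ to $x$ and $\infty$ to $x+b/2^n$. As $\Psi|u(x)=\Psi|u_2(x)$, we get
$$\Psi(x+b/2^n)-\Psi(\infty)=J\big(\Psi|u_2(x)\big)-J\big(\Psi|u_2(x)\ub(2^n/b)\big).$$
Now $\ub(2^n/b)$ tends to $\ub'(\lambda/b)$ in $\SL_2(\bA_f)$, and this element commutes with $u_2(x)$. By smoothness, $J(\Psi|(1-\ub'(\lambda/b))u_2(x))=0$. We conclude because $M\Z[1/2]$ is dense in $\Q_2$.
\end{proof}

\begin{lem}\label{stable}
For every odd $M$ there is an integer $m$ with the following property. If $\Psi\in W$ is fixed by the principal congruence subgroup of level $M$ of $\SL_2(\widehat\Z')$, then $\Psi|\ub'(z+2^iM^{-m})\in W$ for all $z\in M^{-1}\widehat\Z'$ and $i\in\Z$.
\end{lem}
\begin{proof}
A suitable power of $2$ lies in $\prod_{q\mid M}(1+q\Z_q)$. The closed subgroup it generates is the product of its pro-$q$ parts, so it is open. Choose $m\geq2$ such that this subgroup contains all the elements $\equiv1\pmod{M^{m-1}}$. There is then an integer $j$ with $2^j\equiv2^i+zM^m\pmod{M^{m+1}}$, and $\Psi|\ub'(z+2^iM^{-m})=\Psi|\ub'(2^jM^{-m})$. It remains to apply Lemma \ref{limit} with $b=2^{-j}M^m$, with $\mathcal N$ the set of factorials, and with $\lambda=1$.
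\end{proof}

The third lemma is a variant of Sun's theorem on the generation of homology by paths to cusps of prime power denominator (see \cite{KS}).

\begin{lem}\label{path}
Let $\Psi\in\cS$. If $\Psi|h_2(a)\in W$ for all $a\in\Q_2^\times$, then $\Psi$ is a boundary symbol.
\end{lem}
\begin{proof}
Let $\Psi$ be fixed by $\Gamma(2^eM)$ with $M>1$ odd. Let $\beta=\mat abc{*}\in\SL_2(\Z[1/2])$ be congruent to $1$ modulo $M$, so that $a\neq0$. The matrix
$$\beta_n=h(2^{-n})\,\beta\,h(2^n)=\ub(4^nc/a)\,h(a)\,u(4^{-n}b/a)$$
is also congruent to $1$ modulo $M$, so its component away from $2$ fixes $\Psi$. For large $n$, so does $\ub_2(4^nc/a)$. Hence $J(\Psi|\beta_n)=J(\Psi|h_2(a)u_2(4^{-n}b/a))=0$. In other words,
\begin{equation}\label{edge}
\Psi(4^{-n}\beta(0))=\Psi(4^{-n}\beta(\infty))\qquad\text{for all large }n.
\end{equation}
Now let $\gamma=\mat a{*}c{*}\in\Gamma(2^eM^2)$. By (V), it is a product of elementary matrices of level $M$ over $\Z[1/2]$. For two consecutive partial products $\beta$, the pairs $\{\beta(0),\beta(\infty)\}$ have a common element. So \eqref{edge} gives $\Psi(4^{-n}a/c)=\Psi(\infty)$ for large $n$. Choose $n$ with $4^n\equiv1\pmod a$. The matrix $\ub((4^n-1)c/a)$ belongs to $\Gamma(2^eM)$, fixes $0$, and sends $a/c$ to $4^{-n}a/c$. Thus $\Psi(a/c)=\Psi(4^{-n}a/c)=\Psi(\infty)$, and the constant $\Psi(\gamma x)-\Psi(x)$ is zero.
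\end{proof}

\subsection{Proof of Theorem \ref{nonvan}}
We may absorb the $2$-part of $\alpha$ into $\chi$, and so assume that $\alpha$ has odd conductor $C$. Let $\chi$ have conductor $2^n$ and the parity corresponding to the sign $\pm$; this is the parity of $\phi_\alpha$. By Birch's formula, the reduction of $\Lambda(f\otimes\alpha\chi,1)/\Omega_f^\pm$ is a non-zero multiple of
$$S(\chi)=\sum_{a\in(\Z/2^n\Z)^\times}\overline\chi(a)\phi_\alpha(a/2^n).$$
Suppose that for each $n$ in an infinite set $\mathcal N$ there is such a $\chi$ with $S(\chi)=0$. We may assume that $2^n$ converges along $\mathcal N$ to some $\lambda\in\widehat\Z'^\times$.

We begin as Washington does for Dirichlet $L$-values \cite{Was78}. Since $\phi_\alpha$ has values in a finite field, there is $r\geq2$ such that every $t\in1+2^r\Z$ acts on $\mu_{2^\infty}$ as an automorphism of $\overline\F_p$ over that field. Hence $S(\chi^t)=0$ for these $t$. Let $b$ be odd and $n\geq2r$. Multiply by $\chi^t(b)$ and sum over $t$ modulo $2^n$. Only the terms with $a\equiv\pm b\pmod{2^{n-r}}$ survive, and the two signs contribute equally. We have $\overline\chi(1+2^{n-r}j)=\zeta^j$ for a primitive $2^r$-th root of unity $\zeta$, which we may assume to be independent of $n$. We obtain
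\begin{equation}\label{short}
\Phi_b(b/2^n)=0\quad\text{for all odd }b\text{ and }n\in\mathcal N,\qquad\text{where }\Phi_b=\sum_{j\bmod2^r}\zeta^j\,\phi_\alpha|u(bj/2^r).
\end{equation}
The function $\Phi_b$ is $\Z$-periodic, vanishes at $\infty$, and depends only on $b$ modulo $2^r$. The group $h(\widehat\Z^\times)$ permutes the $\Phi_b$ up to scalars. Their sum is $2^{r-1}\phi_\alpha|(1-u(1/2))$, so one of them, say $\Phi$, is non-zero by Lemma \ref{deplete}.

Let $\mathcal B$ be a set of primes not dividing $NpC$ which represent the odd classes modulo $2^r$. For $x\in\Z[1/2]$ and large $n$, the numerator of $x+b/2^n$ is congruent to $b$ modulo $2^r$. So \eqref{short} and Lemma \ref{limit} give
\begin{equation}\label{inW}
\Phi_b|(1-\ub'(\lambda/b))\in W\qquad(b\in\mathcal B).
\end{equation}
Let $M$ be an odd integer divisible by all $b\in\mathcal B$ and by the odd parts of the levels of the $\Phi_b$ and of the symbols \eqref{inW}. With $m$ as in Lemma \ref{stable}, put
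$$\Psi=\Phi\,\Big|\prod_{b\in\mathcal B}(1-\ub'(\lambda/b))\cdot\ub'(M^{-m})\in\cS_f .$$

We have $\Psi\neq0$. Indeed, each factor $1-\ub'(\lambda/b)$ is applied to a vector fixed by $\SL_2(\Z_b)$. If it killed this vector, the vector would be fixed by $\ub(b^{-1}\Z_b)$ as well, hence by $\SL_2(\Q_b)$. By Lemma \ref{ihara}, the vector would be zero.

On the other hand, let $a=2^{-i}t$ with $t\in\Z_2^\times$. Then $h_2(a)=h_2(t)h'(2^i)h(2^{-i})$, and $\Psi|h_2(t)h'(2^i)$ is a scalar multiple of
$$\Phi_{b_0}\,\Big|\prod_{b\in\mathcal B}(1-\ub'(4^i\lambda/b))\cdot\ub'(4^iM^{-m})$$
for some $b_0\in\mathcal B$. In the group ring of the finite group $M^{-1}\widehat\Z'/M\widehat\Z'$, the product over $\mathcal B$ is divisible by $1-\ub'(\lambda/b_0)$. By \eqref{inW} and Lemma \ref{stable}, the displayed vector lies in $W$. As $W$ is stable under $h(2^{-i})$, we get $\Psi|h_2(a)\in W$ for all $a\in\Q_2^\times$. Lemmas \ref{path} and \ref{ihara} now give $\Psi=0$, a contradiction. \qed

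\section{Selmer groups and the case of constant signs}

From now on the hypotheses of Theorem \ref{main} are in force. We call a real abelian field $E$ \emph{admissible} if they hold with $E$ in place of $F$. If $L/\Q$ is an abelian $p$-extension unramified at $Np$, then $FL$ is admissible, because residue degrees are only multiplied by powers of $p$.

\subsection{Selmer groups}
Let $T$ be a stable lattice in the twist $\rho$ of $\rho_f$ whose determinant is the cyclotomic character, and let $A=T\otimes\Q_p/\Z_p$. Since $\SL_2(\Z_p)$ is topologically perfect, (Im) implies:
\begin{equation}\label{big}
\rho(\Gal(\overline\Q/L))\supset\SL_2(\Z_p)\quad\text{for every solvable extension }L/\Q .
\end{equation}
Locally at $p$, let $A^-$ be the quotient of corank one of $A$ on which inertia acts by the $(1-k/2)$-th power of the cyclotomic character. By (Ord), the action on $A^-[\varpi]$ is non-trivial over each completion of an admissible field at $p$. So $A^-$ has no invariants over any pro-$p$ extension of such a completion.

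For a finite order character $\theta$ we write $A_\theta=A\otimes\theta$. Let $Q$ be a finite set of primes not dividing $Np$. We let $\Sel^Q(L,A_\theta)\subset\rH^1(L,A_\theta)$ be the group of classes which are unramified at all finite places outside $p$ and $Q$, and whose image in $\rH^1(L_w,A_\theta^-)$ is zero for all $w\mid p$. We omit $Q$ when it is empty. For a finite $\cO$-module $Y$, let $\ell(Y)$ be the valuation of its Fitting ideal; it does not change when $\cO$ is enlarged. The Pontryagin dual is denoted by $\vee$.

\begin{lem}\label{descent}
Let $L'/L$ be an abelian extension inside a pro-solvable extension of $\Q$, and let $\theta$ be a character of $\Gal(\overline\Q/L)$ of order at most $2$. Assume that $\rH^0(L'_w,A^-_\theta)=0$ for all $w\mid p$.
\begin{itemize}
\item[(i)] If $L'/L$ is unramified outside $p$, then $\Sel(L,A_\theta)\cong\Sel(L',A_\theta)^{\Gal(L'/L)}$.
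\item[(ii)] If $L'/L$ is finite and unramified at the finite places outside $Q$, then $\Sel^Q(L',A_\theta)$ has a filtration with one graded piece for each character $\psi$ of $\Gal(L'/L)$, and this piece embeds into $\Sel^Q(L,A_{\theta\psi})$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{big}, $\rH^0(L',A_\theta)=0$. So (i) follows from the inflation-restriction sequence, used globally and at $p$.

For (ii), Shapiro's lemma identifies the group with the Selmer group over $L$ of $A_\theta\otimes\cO[\Gal(L'/L)]$. The group ring has a filtration by saturated sublattices with graded pieces $\cO(\psi)$. Let $0\to U_1\to U_2\to U_3\to0$ be a step of this filtration. For $w$ outside $p$ and $Q$, we have $(A_\theta\otimes U_i)^{I_w}=A_\theta^{I_w}\otimes U_i$. For $w\mid p$, we have $\rH^0(L_w,A_\theta^-\otimes U_3)=0$. Hence $U_1\to U_2$ induces injections on $\rH^1(I_w,A_\theta\otimes-)$ and on $\rH^1(L_w,A^-_\theta\otimes-)$ respectively. It follows that the sequence of the three Selmer groups is left exact, which gives the claim.
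\end{proof}

\subsection{The theorems of Wan, Wang--Xie and Kato}
Let $E$ be admissible. Let $\chi$ be a character of $E$ of order at most $2$, unramified at $N$ and trivial at the places above $p$. Put $g=f_E\otimes\chi$ and let $\n$ be its level. We say that a CM quadratic extension $M/E$ is \emph{adapted} to $g$ if:
\begin{itemize}
\item it is ramified at some finite place, and unramified at $\n$;
\item every prime which divides $p$ or is ramified in $E/\Q$ splits in $M$;
\item the primes dividing $\n$ which are inert in $M$ divide $\n$ exactly once, and their number has the parity of $[E:\Q]$.
\end{itemize}
Let $\kappa$ be the quadratic character of $M/E$. Let $M^\cyc$ be the cyclotomic $\Z_p$-extension of $M$, and $M_\infty$ its compositum with the anticyclotomic $\Z_p^{[E:\Q]}$-extension. The next two theorems are known for Hilbert newforms over general totally real fields. We state only the cases we need.

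\begin{thm}[{Wan \cite[Theorems 3 and 82]{Wan15}}]\label{wan}
Let $M$ be adapted to $g$. There is an element $\cL\in\cO[[\Gal(M_\infty/M)]]$ which divides the characteristic ideal of $\Sel(M_\infty,A_\chi)^\vee$, and such that
$$\psi(\cL)\sim p^{m(k-1)[E:\Q]}\,\frac{\Lambda(g\otimes\psi)\Lambda(g\otimes\kappa\psi)}{\Omega_g^\can}$$
for every finite order character $\psi$ of $\Gal(M^\cyc/M)$, viewed as a Dirichlet character of conductor $p^m$, $m\geq0$.
\end{thm}

\begin{thm}[{Wang \cite[Introduction]{Wang}, Xie \cite{Xie}}]\label{rankzero}
If $M$ is adapted to $g$ and $\Lambda(g)\Lambda(g\otimes\kappa)\neq0$, then $\Sel(M,A_\chi)$ is finite.
\end{thm}

The hypotheses of these theorems are listed in \cite[Section 3]{BCS} and \cite[Section 4]{LX}. Let us check them. By (Ord), we have $p\geq7$, the form $g$ is ordinary and $p$-distinguished, and the conditions at $p$ of \cite{Wang} and \cite{Xie} hold. By \eqref{big}, the residual representation of $g$ is absolutely irreducible over $M(\mu_p)$. By (Min), it has Artin conductor $\n$, it has $g$ as a minimal modular lifting, and no prime is exceptional in the sense of Fujiwara. Ihara's lemma for Shimura curves is assumed in \cite{Wang}, and in \cite{Wan15} for fields of odd degree. It is removed from Theorem \ref{rankzero} in \cite{Xie}, and under \eqref{big} it is a theorem of Manning and Shotton \cite{MS21}.

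The period in \cite{Wan15} is defined with the $p$-stabilization of $g$. Under (Ord), no $p$-new form is congruent to $g$, and the adjoint Euler factor produced by $p$-stabilization is a unit. So that period is $\Omega_g^\can$ up to a unit. The interpolation factor at $p$ for $\psi=1$ is also a unit by (Ord). For $\psi\neq1$, we have replaced the Gauss sums by their valuations.

\medskip
Let $\Q^\cyc$ be the cyclotomic $\Z_p$-extension of $\Q$.

\begin{thm}[{Kato \cite[Theorem 17.4]{Ka04}}]\label{kato}
Let $\beta$ be a Dirichlet character of conductor prime to $Np$. Then $\Sel(\Q^\cyc,A_\beta)^\vee$ is a torsion module over $\cO[[\Gal(\Q^\cyc/\Q)]]$. Its characteristic ideal divides a non-zero element $\cL_\beta$ such that, for $\psi\neq1$ of conductor $p^m$,
$$\psi(\cL_\beta)\sim p^{m(k-1)/2}\,\Lambda(f\otimes\beta\psi)/\Omega_f^{\beta(-1)} .$$
\end{thm}

Kato's hypothesis on the image holds by \eqref{big}. His theorem is normalized by a period of the newform $f\otimes\beta$. Since $k<p$, the integral comparison theorem and the $q$-expansion principle show that this is the Manin period $\Omega^+_{f\otimes\beta}$ (see also \cite[Section 3.5]{SU14}). The twisting operator sends $\delta_f^{\beta(-1)}$ to an integral class, so $\Omega_f^{\beta(-1)}$ divides $\Omega^+_{f\otimes\beta}$. The statement above therefore follows from Kato's. The choice between $\beta$ and $\beta^{-1}$, or between $\psi$ and $\psi^{-1}$, in these conventions will play no role.

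\subsection{The period relation for constant signs}

\begin{pro}\label{constant}
For every admissible field $E$,
$$\Omega^\can_{f_E}\sim(\Omega_f^+\Omega_f^-)^{[E:\Q]}\qquad\text{and}\qquad\Omega^\pm_{f_E}\sim(\Omega_f^\pm)^{[E:\Q]}.$$
\end{pro}
\begin{proof}
By Lemma \ref{can} and Corollary \ref{upper}, it suffices to prove that
\begin{equation}\label{lower}
v(\Omega^\can_{f_E})\geq[E:\Q]\,v(\Omega_f^+\Omega_f^-).
\end{equation}
Choose an imaginary quadratic field in which $p$, the primes ramified in $E$ and the primes dividing $N/q_0$ split, and in which $q_0$ is split if $[E:\Q]$ is even and inert otherwise. Its compositum $M$ with $E$ is adapted to $f_E$. Let $\cL^\cyc$ be the image of $\cL$ in $\cO[[\Gal(M^\cyc/M)]]$.

The Fitting ideal is contained in the characteristic ideal and commutes with base change. So Theorem \ref{wan} and Lemma \ref{descent}(i) show that $\cL^\cyc$ divides the Fitting ideal of $\Sel(M^\cyc,A)^\vee$. Removing the local conditions at finitely many primes different from $p$ does not change cyclotomic $\mu$-invariants. Hence Lemma \ref{descent}(ii) and Theorem \ref{kato} give
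$$\mu(\cL^\cyc)\leq\mu(\Sel(M^\cyc,A)^\vee)\leq\sum_\beta\mu(\Sel(\Q^\cyc,A_\beta)^\vee)\leq\sum_\beta\mu(\cL_\beta),$$
where $\beta$ runs over the characters of $\Gal(M/\Q)$ and $\mu$ is measured with $v$.

The $\mu$-invariant of a power series is the limit of its valuations at characters $\psi$ of increasing order. Half of the $\beta$ are even and half are odd. So the two interpolation formulas give
$$\mu(\cL^\cyc)=\sum_\beta\mu(\cL_\beta)+[E:\Q]\,v(\Omega_f^+\Omega_f^-)-v(\Omega^\can_{f_E}),$$
and \eqref{lower} follows.
\end{proof}

\section{The case of arbitrary signs}

\subsection{Reduction to an inequality between four periods}
We may assume $d\geq2$. For $\tau\in I_F$ and $\epsilon',\epsilon''\in\{\pm\}^{I_F-\{\tau\}}$, consider the four signs
\begin{equation}\label{quadruple}
\epsilon_1=(+,\epsilon'),\qquad\epsilon_2=(+,-\epsilon'),\qquad\epsilon_3=(-,\epsilon''),\qquad\epsilon_4=(-,-\epsilon''),
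\end{equation}
where the first component is the one at $\tau$. The set of such quadruples is stable, up to order, under $\epsilon_i\mapsto-\epsilon_i$.

\begin{pro}\label{key}
For every quadruple \eqref{quadruple}, we have $\sum_{i=1}^4v(\Omega^{-\epsilon_i}_{f_F})\leq2d\,v(\Omega_f^+\Omega_f^-)$.
\end{pro}

This will be proved in Section \ref{proofkey}. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu(\epsilon)=v(\Omega^\epsilon_{f_F})-d^+v(\Omega_f^+)-d^-v(\Omega_f^-)$. By Lemma \ref{can} and Proposition \ref{constant}, we have $\nu(\epsilon)+\nu(-\epsilon)\geq0$, and $\nu$ vanishes at the two constant signs. At every place, a quadruple has two signs $+$ and two signs $-$. So Proposition \ref{key} says that
$$\nu(+,\epsilon')+\nu(+,-\epsilon')+\nu(-,\epsilon'')+\nu(-,-\epsilon'')\leq0$$
for all $\tau,\epsilon',\epsilon''$. Taking $\epsilon''=\epsilon'$, we find that $\nu(-\epsilon)=-\nu(\epsilon)$ for all $\epsilon$. The inequality then becomes
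$$\nu(+,\epsilon')-\nu(-,\epsilon')\leq\nu(+,\epsilon'')-\nu(-,\epsilon'').$$
Hence changing the sign at $\tau$ from $-$ to $+$ increases $\nu$ by a number $c_\tau$ which does not depend on the other signs.

The group $\Gal(F/\Q)$ acts on the pair $(X,\cV)$. It preserves the differential form of $f_F$ up to sign and permutes the $w_\tau$ transitively. So $\nu$ is invariant under this group, and all the $c_\tau$ are equal. Their sum is $\nu(+,\dots,+)-\nu(-,\dots,-)=0$. Therefore $\nu$ is constant, and it is zero.
\end{proof}

\subsection{Choice of quadratic twists}
We fix a quadruple \eqref{quadruple} and a prime $\q_0$ of $F$ above $q_0$. Let $w(f_F)$ be the root number of $f_F$. If $\chi$ is quadratic and unramified at $N$, the root number of $f_F\otimes\chi$ is $w(f_F)\chi(N\cO_F)\prod_{\sigma\in I_F}\chi_\sigma(-1)$. We use the theorem of Friedberg and Hoffstein \cite[Theorem B]{FH95}: if the local components of a quadratic character are prescribed at finitely many places, in a way compatible with the root number $+1$, then some quadratic character with these components gives a non-zero central value.

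Choose four distinct primes $r_1,\dots,r_4$, not dividing $2NpD$ and totally split in $F$, and a prime $\fr_i$ of $F$ above each $r_i$. We choose successively quadratic characters $\chi_1,\dots,\chi_4$ of $F$, with pairwise coprime conductors $\fd_i$, such that:
\begin{itemize}
\item $\chi_i$ has sign $\epsilon_i$, is ramified at $\fr_i$, and is unramified at $\q_0$ with $\chi_i(\q_0)=w(f_F)\prod_\sigma\epsilon_{i,\sigma}$;
\item $\chi_i$ is trivial at all the other places dividing $2NpDr_1r_2r_3r_4$;
\item $\Lambda(f_F\otimes\chi_i)\neq0$.
\end{itemize}
Next we choose totally odd quadratic characters $\kappa_i$, each ramified at some finite place, such that:
\begin{itemize}
\item $\kappa_i$ is unramified at $\q_0$ with $\kappa_i(\q_0)=(-1)^d$;
\item $\kappa_i$ is trivial at all the other places dividing $2NpDr_1r_2r_3r_4\,\fd_i$;
\item $\Lambda(f_F\otimes\chi_i\kappa_i)\neq0$.
\end{itemize}
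In each case the local conditions force the root number to be $+1$, so the choices are possible. The CM extension $M_i/F$ defined by $\kappa_i$ is adapted to $f_F\otimes\chi_i$. Let $\Theta$ be the set of the eight characters $\chi_i$ and $\chi_i\kappa_i$. By Theorem \ref{rankzero}, $\Sel(F,A_\theta)$ is finite for all $\theta\in\Theta$.

\subsection{Cyclic extensions with small Selmer groups}
Let $\mathcal R$ be the set of rational primes lying below $\fd_1\fd_2\fd_3\fd_4$. The constants implied in $O(n)$ may depend on all the data chosen so far, but not on $n$.

\begin{pro}\label{aux}
For every $n\geq1$ there is a cyclic extension $L/\Q$ of degree $p^n$ such that
\begin{itemize}
\item[(i)] the primes ramified in $L$ do not divide $NpD$ and split totally in every $M_i$;
\item[(ii)] the primes of $\mathcal R$ are inert in $L$;
\item[(iii)] $\ell(\Sel(FL,A_\theta))=O(n)$ for all $\theta\in\Theta$.
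\end{itemize}
\end{pro}
\begin{proof}
1) \emph{The residual Selmer groups.} Put $\overline V_\theta=A_\theta[\varpi]$, and define $\Sel(F,\overline V_\theta)$ by the same local conditions as for $A_\theta$. Each of these conditions is its own annihilator for the local Tate pairing, which is symmetric. By (Min), $A_\theta^{I_w}$ is divisible for all $w\nmid p$. We also have $\rH^0(F_w,A_\theta^-)=0$ for $w\mid p$. Hence the local conditions for $\overline V_\theta$ are the inverse images of those for $A_\theta$, and $\Sel(F,\overline V_\theta)=\Sel(F,A_\theta)[\varpi]$.

The same two facts show that $\Sel(F,A_\theta)$ is the Bloch--Kato Selmer group. Since it is finite, it carries a non-degenerate alternating pairing \cite{Fl90}. So $\Sel(F,\overline V_\theta)$ has even dimension.

\medskip
2) \emph{Primes of type $i$.} Let $\gamma=\mat11p{1+p}\in\SL_2(\Z_p)$. Let $F^\sharp$ be the extension of $F(\mu_{p^n})$ cut out by $T/p^2T$ and by all the conjugates $\chi_j^\sigma$ and $\kappa_j^\sigma$, for $\sigma\in\Gal(F/\Q)$ and $1\leq j\leq4$. For each $i$ there is $\gamma_i\in\Gal(\overline\Q/F(\mu_{p^n}))$ such that
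$$\rho(\gamma_i)=\gamma,\qquad\kappa_j^\sigma(\gamma_i)=1\ \text{ for all }j,\sigma,\qquad\chi_j^\sigma(\gamma_i)=\begin{cases}1&\text{if }(j,\sigma)=(i,1),\\-1&\text{otherwise.}\end{cases}$$
Indeed, each $\chi_j^\sigma$ is ramified at a prime above $r_j$ at which $T$, $\mu_{p^n}$ and all the other characters are unramified. So the values of the characters can be prescribed by a product of elements of inertia groups. We then adjust $\rho$ by \eqref{big}.

We say that a rational prime $q$ unramified in $F^\sharp$ has \emph{type $i$} if its Frobenius in $\Gal(F^\sharp/\Q)$ is conjugate to $\gamma_i$. Such a prime is $\equiv1\pmod{p^n}$ and splits totally in every $M_j$. There is a distinguished place $\q\mid q$ of $F$ at which $\chi_i$ and $\chi_i\kappa_i$ are trivial. For all the other pairs $(w,\theta)$ with $w\mid q$ and $\theta\in\Theta$, the Frobenius acts on $\overline V_\theta$ with the single eigenvalue $-1$. For these pairs $\rH^*(F_w,\overline V_\theta)=0$, and hence $\rH^*(F_w,A_{\theta\psi})=0$ for every $\psi$ of $p$-power order.

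Let $\theta\in\{\chi_i,\chi_i\kappa_i\}$. At $\q$, the Frobenius acts on $\overline V_\theta$ as a non-trivial unipotent element. So $\rH^1(F_\q,\overline V_\theta)$ is a hyperbolic plane. One of its two isotropic lines is the unramified line; we call the other \emph{transverse}. Consider a Selmer group for $\overline V_\theta$ defined by self-dual local conditions, with the unramified condition at $\q$. By Poitou--Tate duality, if we drop the condition at $\q$, the image of the resulting group in $\rH^1(F_\q,\overline V_\theta)$ is an isotropic line. Therefore replacing the unramified condition at $\q$ by the transverse one lowers the dimension by $1$ if some Selmer class is non-zero at $\q$, and raises it by $1$ otherwise.

\medskip
3) \emph{Killing the residual Selmer groups.} Let $c\in\rH^1(F,\overline V_{\chi_i})$ and $c'\in\rH^1(F,\overline V_{\chi_i\kappa_i})$ be non-zero. We claim that both are non-zero at $\q$ for infinitely many $q$ of type $i$. By \eqref{big}, $\Gal(F^\sharp/F)$ has a central element acting by $-1$ on both modules. So $c$ and $c'$ restrict to non-zero homomorphisms on $G=\Gal(\overline\Q/F^\sharp)$, and their images span the modules, which are irreducible. For $x\in G$ we have $c(\gamma_ix)\equiv c(\gamma_i)+c(x)$ modulo $(\gamma-1)\overline V_{\chi_i}$. The set of $x$ for which this vanishes is empty or a coset of a subgroup of index at least $p$. The same holds for $c'$. These two sets do not cover $G$, and the claim follows from Chebotarev's theorem. It holds a fortiori for a single class.

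Let $(a,b)$ be the dimensions of the residual Selmer groups for $\chi_i$ and $\chi_i\kappa_i$. By the claim, imposing the transverse condition at a suitable new prime of type $i$ replaces $(a,b)$ by $(|a-1|,|b-1|)$. It does not affect the six other characters. By 1) we have $a\equiv b\pmod2$, so we reach $(0,0)$ after $\max(a,b)$ steps. We do this for $i=1,\dots,4$. We obtain a set $Q_1$ of primes, whose cardinality does not depend on $n$, such that the eight modified residual Selmer groups vanish.

\medskip
4) \emph{The field $L$.} For $r\in\mathcal R$, take the square of an element of an inertia group at $r$ which moves $r^{1/p}$. It acts trivially on $F^\sharp$ and on the $p$-th roots of the other elements of $\mathcal R$, and it moves $r^{1/p}$. By \eqref{big} we can modify it so that $\rho$ takes the value $-1$, without changing its action on $\mu_{p^n}$, on these $p$-th roots, or on the fields of the quadratic characters. By Chebotarev's theorem, there is a new prime $q_r\equiv1\pmod{p^n}$, totally split in every $M_j$, such that:
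\begin{itemize}
\item $\rH^*(F_w,\overline V_\theta)=0$ for all $w\mid q_r$ and $\theta\in\Theta$;
\item $r$ is the only element of $\mathcal R$ which is not a $p$-th power modulo $q_r$.
\end{itemize}
Let $Q=Q_1\cup\{q_r:r\in\mathcal R\}$. For $q\in Q$, let $\psi_q$ be a Dirichlet character of conductor $q$ and order $p^n$. We can choose exponents $e_r\in\{0,1\}$ such that $\prod_{q\in Q_1}\psi_q\prod_r\psi_{q_r}^{e_r}$ sends every $r\in\mathcal R$ to a primitive $p^n$-th root of unity. Let $L$ be the field cut out by this character. It satisfies (i) and (ii), and it is totally ramified at $Q_1$. Moreover $L\cap F=\Q$.

\medskip
5) \emph{The bound.} Enlarge $\cO$ so that it contains $\mu_{p^n}$. Let $\psi\neq1$ be a character of $\Gal(L/\Q)$. Let $\theta\in\{\chi_i,\chi_i\kappa_i\}$, and let $\q$ be the distinguished place above a prime of $Q_1$ of type $i$. Let $\zeta\neq1$ be the value of $\psi$ on a fixed generator of the inertia group of $L/\Q$ at that prime. The first basis vector $e$ of $T$ satisfies $\gamma e\equiv e\pmod p$, and $\varpi(\zeta-1)$ divides $p$. It follows that $\rH^0(F_\q,A_{\theta\psi})$ is cyclic, generated by $e/(\zeta-1)$. It also follows that the kernel of $\rH^1(F_\q,\overline V_\theta)\to\rH^1(F_\q,A_{\theta\psi})$ is spanned by the cocycle
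$$x\longmapsto\frac{\psi(x)-1}{\zeta-1}\cdot\frac e\varpi .$$
This class is ramified. It is isotropic because it takes its values in a line. So the kernel is the transverse line.

Outside $Q$ the character $\psi$ is unramified, so the comparison of local conditions in 1) holds for $A_{\theta\psi}$ too. Consider the kernel of
$$\Sel^Q(F,A_{\theta\psi})\longrightarrow\bigoplus_{w\mid q,\ q\in Q}\rH^1(F_w,A_{\theta\psi}).$$
Its $\varpi$-torsion is the modified residual Selmer group of 3), which is zero. So the map is injective.

The only non-zero terms on the right are those at the distinguished places $\q$ of type $i$. By local duality, $\rH^1(F_\q,A_{\theta\psi})$ has the same length as $\rH^0(F_\q,A_{\theta\psi^{-1}})$, namely $v(\zeta-1)$. For $\psi=1$, the kernel is contained in $\Sel(F,A_\theta)$, and each non-zero local term has length $v(\det(1-\gamma))=1$. The sum of the $v(\zeta-1)$ over the non-trivial $p^n$-th roots of unity is $n$. By Lemma \ref{descent}(ii), we conclude that
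$$\ell(\Sel(FL,A_\theta))\leq\ell(\Sel(F,A_\theta))+(n+1)\,\#Q_1 .\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proofkey}
Let $L$ be given by Proposition \ref{aux}, and put $E=FL$. This is an admissible field with $[E:F]=p^n$. We write
$$c=d\,v(\Omega_f^+\Omega_f^-),\qquad x_i=v(\Lambda(f_E\otimes\chi_i)),\qquad y_i=v(\Lambda(f_E\otimes\chi_i\kappa_i)).$$
By Proposition \ref{constant}, $v(\Omega^\can_{f_E})=p^nc$. We establish three inequalities.

First, since each $r\in\mathcal R$ is inert in $L$, there are at most $d$ primes of $E$ above $r$, and their residue degree $m$ divides $dp^n$. The inverse of the adjoint Euler factor at such a prime is $\prod_z(1-z^m)$. Here $z$ runs over $1/r$, $\alpha_r/r\beta_r$ and $\beta_r/r\alpha_r$, where $\alpha_r,\beta_r$ are the Hecke parameters of $f$ at $r$. These are $p$-adic units of complex absolute value $1/r$, so they are not roots of unity, and $v(1-z^m)=O(n)$. By Lemma \ref{twist}, $v(\Omega^\can_{f_E\otimes\chi_i})\leq p^nc+O(n)$.

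The extension $M_iE/E$ is adapted to $f_E\otimes\chi_i$, by Proposition \ref{aux}(i) and because $[E:F]$ is odd. We apply Theorem \ref{wan} at the trivial character, using Fitting ideals and Lemma \ref{descent}(i) as before. This gives
$$x_i+y_i-v(\Omega^\can_{f_E\otimes\chi_i})\leq\ell(\Sel(M_iE,A_{\chi_i}))=\ell(\Sel(E,A_{\chi_i}))+\ell(\Sel(E,A_{\chi_i\kappa_i})).$$
By Proposition \ref{aux}(iii), we get
\begin{equation}\label{one}
x_i+y_i\leq p^nc+O(n).
\end{equation}

Second, $\Lambda(f_E\otimes\theta)=\prod_\psi\Lambda(f_F\otimes\theta\psi)$, where $\psi$ runs over the $p^n$ characters of $\Gal(E/F)$. They are totally even and of conductor prime to $Np$. So \eqref{ms} over $F$ gives
\begin{equation}\label{two}
x_i\geq p^nv(\Omega_{f_F}^{\epsilon_i}),\qquad y_i\geq p^nv(\Omega_{f_F}^{-\epsilon_i}).
\end{equation}

Third, we apply Proposition \ref{four} to $g=f_E$. Let $\Sigma$ be the set of the $p^n$ places of $E$ above $\tau$. The characters $\chi_1\chi_2$ and $\chi_3\chi_4$ are odd exactly at the real places outside $\Sigma$. They take the value $(-1)^{d-1}$ at the primes above $\q_0$, and they are trivial at the other primes dividing $N$. We take for $\n^-$ the product of the primes of $E$ above $\q_0$ if $d$ is even, and $\n^-=1$ if $d$ is odd. The number of primes above $\q_0$ is odd, so the algebra $B$ exists in both cases. We obtain
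\begin{equation}\label{three}
x_1+x_2+x_3+x_4\geq2p^nc .
\end{equation}

Combining \eqref{one}, \eqref{two} and \eqref{three}, we find
$$p^n\sum_iv(\Omega_{f_F}^{-\epsilon_i})\leq\sum_iy_i\leq4p^nc-\sum_ix_i+O(n)\leq2p^nc+O(n).$$
The proposition follows on dividing by $p^n$ and letting $n$ tend to infinity. \qed

\begin{proof}[Proof of Corollary \ref{artin}]
By Theorem \ref{main}, the number in the statement is $\Lambda(f_F\otimes\psi)/\Omega^\epsilon_{f_F}$ up to a unit. It is integral by \eqref{ms}. Every sign $\epsilon$ occurs as some $\epsilon_i$ in a quadruple \eqref{quadruple}, and the proofs of \eqref{one} and \eqref{two} are also valid for $d=1$. Since $v(\Omega_{f_F}^{\epsilon_i}\Omega_{f_F}^{-\epsilon_i})=c$, these two inequalities give
$$\sum_\psi v\big(\Lambda(f_F\otimes\chi_i\psi)/\Omega_{f_F}^{\epsilon_i}\big)=O(n),$$
where $\psi$ runs over the $p^n$ characters of $\Gal(E/F)$. So the smallest term tends to $0$ as $n$ tends to infinity.
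\end{proof}

\end{document}
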